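# A short proof of the Chebyshev central limit theorem for random matrices with correlated entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schenker and Schulz-Baldes proved that traces of polynomials in a random matrix with correlated entries have Gaussian fluctuations, and that Chebyshev polynomials diagonalize the covariance. We give a short proof in full generality, with explicit error bounds. We write the trace of a Chebyshev polynomial exactly as a sum over closed walks in which backtracks are centered. The leading terms that the original proof has to enumerate then vanish one by one, and only upper bounds on numbers of walks are needed.

## 1. The theorem

Let $X=n^{-1/2}(a(p,q))_{p,q\in[n]}$ be a random Hermitian matrix. Let $\sim$ be an equivalence relation on $[n]^2$, depending on $n$, with $(p,q)\sim(q,p)$. As in [SS], assume:

* The families of entries indexed by different classes are independent. Dependence within a class is arbitrary.
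* The entries are centered, and $\mathbb E|a(p,q)|^r\le\mu_r$ for every $r$, uniformly in $n,p,q$.
* $\mathbb E|a(p,q)|^2=s^2$ for $p\ne q$, where $s>0$ is fixed.

Let $A$ be the largest size of a class, and let
$$N=\#\{(p,q,p') : (p,q)\sim(q,p'),\ p\neq p'\}.$$
These are $\alpha_2(n)$ and $\widehat\alpha_0(n)$ in [SS]. The conditions imposed there are

* **(C1)** $A=O(n^\varepsilon)$ for every $\varepsilon>0$;
* **(C2)** $N=O(n^{2-\delta})$ for some $\delta>0$.

Define the Chebyshev polynomials by $T_m(2s\cos\theta,s)=2s^m\cos m\theta$, and put $Z_m=\operatorname{Tr}T_m(X,s)$. We write $\kappa_j$ for the joint cumulant of order $j$. Cumulants, including $\operatorname{Cov}=\kappa_2$, are multilinear, with no complex conjugation.

A *walk* of length $m$ is a cyclic sequence $w=(p_i)_{i\in\mathbb Z_m}$ in $[n]$. Its *steps* are $w_i=(p_i,p_{i+1})$, and its weight is $a(w)=\prod_i a(w_i)$. A step $(p,p)$ is *diagonal*.

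For $m\ge3$, the dihedral group $D_{2m}$ consists of the permutations of $\mathbb Z_m$ that send neighbours to neighbours. For $g\in D_{2m}$, let $W_g$ be the set of pairs $(w,w')$ of walks of length $m$ without diagonal steps such that $w_1,\dots,w_m$ are pairwise inequivalent and $w_i\sim w'_{g(i)}$ for all $i$. This is the set $S_n^{\rm OD}(\hat\pi_g)$ of [SS]. Put
$$
\begin{aligned}
V_n(1)&=\frac1n\sum_{(p,p)\sim(q,q)}\mathbb E[a(p,p)a(q,q)],\\
V_n(2)&=\frac1{n^2}\sum_{\substack{(p,q)\sim(p',q')\\ p\ne q,\ p'\ne q'}}\operatorname{Cov}\big(|a(p,q)|^2,|a(p',q')|^2\big),\\
V_n(m)&=\frac1{n^m}\sum_{g\in D_{2m}}\ \sum_{(w,w')\in W_g}\ \prod_{i}\mathbb E\big[a(w_i)a(w'_{g(i)})\big]\qquad(m\ge3).
\end{aligned}
$$

**Theorem.** *The following bounds hold, with constants $C$ depending only on the degrees, on $s$ and on the $\mu_r$.*

**(a)** *For $j\ge3$, $k_1,\dots,k_j\ge1$ and $k=k_1+\dots+k_j$,*
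$$\big|\kappa_j(\operatorname{Tr}X^{k_1},\dots,\operatorname{Tr}X^{k_j})\big|\le CA^kn^{-1/2}.$$

**(b)** *For $m,l\ge1$,*
$$\big|\operatorname{Cov}(Z_m,Z_l)-\delta_{ml}V_n(m)\big|\le CA^{m+l}\big(n^{-1/2}+N/n^2\big).$$

Under (C1), the first bound is $o(1)$, which is Theorem 2 of [SS]. Under (C1) and (C2), the second is $o(1)$, which is their main result, Theorem 3. Their Theorem 1 is deduced in Section 6.

## 2. Previous work and what is new

**Previous results.** Gaussian fluctuations of traces go back to Jonsson [Jon] for Wishart matrices. For Wigner matrices see [KKP, SiSo]. Johansson [Joh] obtained the Chebyshev diagonalization for Gaussian ensembles. Combinatorial treatments were given by Kusalik, Mingo and Speicher [KMS] and, for general independent entries, by Anderson and Zeitouni [AZ].

The simplest explanation I know of the diagonalization is the relation between Chebyshev polynomials and non-backtracking walks, used by Sodin [So] and Feldheim and Sodin [FS]. That relation is exact for matrices with zero diagonal and off-diagonal entries of constant modulus. General entries produce correction terms that need a separate analysis.

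For the correlated ensembles above, the only proof I know is that of [SS]. It computes covariances of monomials and reduces them, through six lemmas, to dihedral non-crossing partitions. It then cuts these into half pair partitions. Finally, a bijective argument shows that the numbers of half pair partitions invert the Chebyshev coefficient matrix. My account of the literature other than [SS] is from memory.

**What is new.** We use an expansion of $Z_m$ that is exact for every Hermitian matrix (Lemma 2), in which an isolated backtrack contributes a centered factor (Lemma 3). As a result:

* The proof uses no non-crossing partitions, inductive removal of pairs, asymptotic enumeration or matrix inversion. It also has none of the correction terms of the non-backtracking method.
* The error bounds are explicit. They also cover $A=O(1)$, $N=o(n^2)$. This case is needed for Theorem 1 of [SS], whose hypotheses do not imply (C2).

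**Borrowed ideas.** The counting in Section 3, and hence the proof of (a), streamlines that of [SS]. The argument excluding non-dihedral permutations is also theirs. Both are proved here in full. Formula (1) is the classical description of $T_m$ as the matching polynomial of a cycle [HL]. The centering is a form of Wick ordering, and similar cancellations appear in combinatorial proofs of orthogonality [SV].

We use without proof only Hölder's inequality, the basic properties of cumulants, and the method of moments.

## 3. Counting walks, and the proof of (a)

Fix $j\ge2$ disjoint oriented cycles with $k$ edges, and hence $k$ vertices, in total. A cycle of length 1 is a loop, and one of length 2 is a double edge. A $j$-tuple of walks is a labelling of the vertices by elements of $[n]$. Its *pattern* is the partition of the edges in which two edges share a block exactly when their steps are equivalent. The number of patterns is bounded in terms of $k$, so we may treat them one at a time.

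* A pattern is *connected* if the bipartite graph joining each block to the cycles it meets is connected.
* A pattern is *admissible* if it is connected and has no block of size one.
* An edge is *lone* if no other edge of its own cycle lies in its block.
* An *inner pair* is a block consisting of two edges of the same cycle.

To count the labellings with a given admissible pattern, start from a nonempty set of labelled vertices. Label the others one at a time, in an order that does not depend on the labels. Call a block *seen* once one of its edges is fully labelled. There are two moves.

* **Cheap move.** Label an endpoint of an edge whose block is seen. The class of this step is known, so there are at most $A$ choices.
* **Paid move.** Label the remaining endpoint of a half-labelled edge whose block is unseen. There are at most $n$ choices. We say that this block *pays*. It is now seen.

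We use two facts about these moves.

**Completion.** *The moves can be continued until all vertices are labelled. Each block pays at most once, and blocks seen at the start never pay.*

Indeed, a partly labelled cycle has a half-labelled edge, to which one of the moves applies. If no cycle is partly labelled and we have not finished, then by connectedness some block meets both a fully labelled cycle and an unlabelled one. A cheap move then applies. The claims about payment hold because only unseen blocks pay.

**Sparing.** *Suppose that a cycle $\Gamma$ has a labelled vertex and a lone edge $c$ whose block has not paid. Then we can finish labelling $\Gamma$ so that this block never pays.*

Indeed, move only along the path $\Gamma-c$, which contains every vertex of $\Gamma$. Only blocks meeting this path can pay in the process, and afterwards the block of $c$ is seen.

**Lemma 1.** *An admissible pattern has at most $A^kn^{(k-1)/2}$ labellings, unless $j=2$ and it is of one of the following types.*

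* **(P)** *All blocks are pairs. There are $k/2$ blocks.*
* **(Q)** *One block has two edges on each cycle, and all others are inner pairs. There are $k/2-1$ blocks.*

*Proof.* Let $b$ be the number of blocks. We start by labelling one vertex, in $n$ ways.

*Suppose there is no lone edge.* Completion gives at most $A^kn^{b+1}$ labellings. Let $t_B$ be the number of cycles met by the block $B$, so that $|B|\ge2t_B$. The connected bipartite graph above has $b+j$ vertices and $\sum_Bt_B$ edges. Hence
$$k\ \ge\ 2\sum_Bt_B\ \ge\ 2(b+j-1)\ \ge\ 2(b+1).$$
Equality throughout means that $j=2$ and the type is (Q). Otherwise $b+1\le(k-1)/2$.

*Suppose there is a lone edge.* Start on its cycle and spare its block. This gives at most $A^kn^b$ labellings, and $b\le(k-1)/2$ unless all blocks are pairs.

It remains to treat the case where all blocks are pairs and $j\ge3$. By connectedness there are distinct cycles $\Gamma,\Gamma',\Gamma''$, a pair $B$ joining $\Gamma$ to $\Gamma'$, and a pair $B'$ joining $\Gamma'$ to $\Gamma''$. Start on $\Gamma$ and label it, sparing $B$. The block $B'$ does not meet $\Gamma$, so it has not paid. Enter $\Gamma'$ by a cheap move through $B$ and label it, sparing $B'$. Completion gives at most $A^kn^{1+(b-2)}=A^kn^{k/2-1}$ labellings. ∎

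**Proof of (a).** By multilinearity, the cumulant equals
$$n^{-k/2}\sum_{w^1,\dots,w^j}\kappa_j\big(a(w^1),\dots,a(w^j)\big),$$
where $w^i$ runs over walks of length $k_i$. Each summand is bounded, by Hölder's inequality.

If the pattern is disconnected, the arguments split into two independent groups and the summand vanishes. If the pattern has a block of size one, that entry is centered and independent of all other factors, so every term of the moment formula for $\kappa_j$ vanishes. Lemma 1 bounds the number of remaining summands by $CA^kn^{(k-1)/2}$. ∎

## 4. An exact expansion with centered backtracks

Call $I\subset\mathbb Z_m$ *sparse* if $I\cap(I+1)=\emptyset$. For all $m\ge1$,
$$T_m(x,s)=\operatorname{tr}\begin{pmatrix}x&-s^2\\1&0\end{pmatrix}^{m}=\sum_{I\text{ sparse}}(-s^2)^{|I|}x^{m-2|I|}.\tag{1}$$
The first equality holds because the matrix has eigenvalues $se^{\pm\mathrm i\theta}$ when $x=2s\cos\theta$. For the second, expand the trace and let $I$ be the set of positions where the index equals 2.

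Call $i$ a *tip* of the walk $w=(p_i)_{i\in\mathbb Z_m}$ if $m\ge2$ and $p_{i-1}=p_{i+1}$. The two steps at a tip are reverses of each other, so **the two edges at a tip lie in the same block**. Define
$$\tilde a(w)=\sum_{I}(-s^2)^{|I|}\prod_{i:\ i,\,i+1\notin I}a(w_i),\tag{2}$$
where $I$ runs over the sparse sets of tips of $w$. In words, at each chosen tip the factor $a(p,q)a(q,p)$ is replaced by $-s^2$.

**Lemma 2.** *We have $Z_m=n^{-m/2}\sum_w\tilde a(w)$, where the sum is over all walks of length $m$.*

*Proof.* Fix a sparse set $I$, and sum the product in (2) over all walks with $p_{i-1}=p_{i+1}$ for each $i\in I$. The labels $p_i$ with $i\in I$ are free and give a factor $n^{|I|}$. The sum over the other labels is the trace of a product of $m-2|I|$ copies of $\sqrt nX$ and $|I|$ identity matrices. The total is $n^{m/2}\operatorname{Tr}X^{m-2|I|}$. Now sum over $I$ and use (1). ∎

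Put $K(w,w')=\operatorname{Cov}(\tilde a(w),\tilde a(w'))$.

**Lemma 3.** *We have $K(w,w')=0$ in each of the following cases:*

1. *the pattern of $(w,w')$ is not admissible;*
2. *some inner pair consists of consecutive steps $(p,q),(q,p)$ with $p\ne q$.*

*Proof.* If the pattern is disconnected, $\tilde a(w)$ and $\tilde a(w')$ are independent. So assume it is connected. There is then either a block of size one or an inner pair as in case 2, and by symmetry we may assume that this block lies on $w$.

It suffices to write $\tilde a(w)=\xi R$, where $\xi$ is a centered function of the entries in this block and $R$ involves only other blocks. Then $\xi$ is independent of $(R,\tilde a(w'))$, and so $K=0$.

If an edge forms a block of size one, neither endpoint is a tip. Its entry therefore occurs in every term of (2), and we take it as $\xi$.

In case 2, let $i$ be the tip between the two steps. By connectedness, $w$ has length at least 3. Neither $i-1$ nor $i+1$ is a tip, since otherwise the block would contain a third edge. So $i$ can be added to any sparse set of tips. Grouping each $I\not\ni i$ with $I\cup\{i\}$ in (2) extracts the factor
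$$\xi=|a(p,q)|^2-s^2,$$
which is centered because $p\ne q$. ∎

## 5. Proof of (b)

Put $k=m+l$ and $\eta=(N+n)/n^2$. By Lemma 2,
$$\operatorname{Cov}(Z_m,Z_l)=n^{-k/2}\sum_{w,w'}K(w,w'),$$
and $|K|\le C$ by Hölder's inequality. By Lemmas 1 and 3, all patterns other than those of types (P) and (Q) contribute $O(A^kn^{-1/2})$ in total.

### Step 1. Patterns with an inner pair contribute $O(A^k\eta)$

Consider a pattern of type (P) or (Q), with $b$ blocks and with an inner pair on the cycle $\Gamma$. Choose an edge $c$ of $\Gamma$ whose block meets the other cycle. In both types, any two edges of the path $\Gamma-c$ that share a block form an inner pair.

Choose an inner pair $\{e,f\}$ whose edges are closest along this path, and let $r\ge0$ be the number of edges between them. By minimality, these $r$ edges lie in distinct blocks. So the segment from $e$ to $f$ inclusive has $r+3$ vertices and meets exactly $r+1$ blocks.

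Among the terms with $K\ne0$, this segment has at most $A\eta n^{r+2}$ labellings:

* If $r=0$, its steps are $(p,q)\sim(q,p')$. By Lemma 3, either $p\ne p'$ or $p=q=p'$. This leaves at most $N+n=\eta n^2$ choices.
* If $r\ge1$, there are at most $n^2$ choices for $e$, then $A$ for $f$, and $n^{r-1}$ for the other vertices. The product is $An^{r+1}\le A\eta n^{r+2}$.

Now complete the labelling, starting from this segment. In type (Q), at most $b-(r+1)$ blocks pay. In type (P), the edge $c$ is lone and we spare its block, so at most $b-(r+1)-1$ blocks pay. In both types this number is $k/2-r-2$. Hence there are at most $A^k\eta n^{k/2}$ nonzero terms, as required.

### Step 2. Patterns without inner pairs give $\delta_{ml}V_n(m)$

In type (Q), such a pattern is a single block and $m=l=2$. In type (P), we have $m=l$, and the pattern pairs edge $i$ of the first cycle with edge $g(i)$ of the second, for some permutation $g$. This already proves (b) for $m\ne l$.

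Let $m=l$. If $m=1$, then $\tilde a=a$ and the contribution is exactly $V_n(1)$.

If $m\ge2$, at most $mn^{m-1}$ walks have a diagonal step. Every block meets both cycles, so either walk determines the other up to $A^m$ choices. We may therefore discard all terms with a diagonal step, with error $O(A^m/n)$.

If $m=2$, type (P) cannot occur, because the two steps $(p,q),(q,p)$ of a walk are equivalent. Since $\tilde a(w)=|a(p,q)|^2-2s^2$, type (Q) gives $V_n(2)$.

If $m\ge3$, every edge is lone, so neither walk has a tip. Thus $\tilde a=a$, both weights are centered, and independence gives
$$K(w,w')=\prod_i\mathbb E\big[a(w_i)a(w'_{g(i)})\big].$$
The permutations $g\in D_{2m}$ therefore contribute exactly $V_n(m)$.

Finally, suppose $g\notin D_{2m}$. Then two adjacent edges of the first cycle have non-adjacent partners. Label all of the first cycle except the common vertex $v$ of these two edges, in at most $n^{m-1}$ ways. All blocks but two are now seen. Since the two exceptional edges of the second cycle are not adjacent, every vertex of that cycle can be labelled by a cheap move. After that, so can $v$. Hence $g$ contributes $O(A^k/n)$.

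All the errors are $O\big(A^k(n^{-1/2}+N/n^2)\big)$, which proves (b). ∎

## 6. The central limit theorems

Convergence of families below means convergence of finite-dimensional distributions. Note that $V_n(m)$ is real, since reversing both walks conjugates each term.

**Corollary 1** ([SS, Corollary 2]). *Assume (C1) and (C2). The variables $(Z_m-\mathbb EZ_m)/\sqrt{V_n(m)}$, for those $m$ with $\liminf_n V_n(m)>0$, converge to independent standard Gaussians.*

*Proof.* By the Theorem and multilinearity, all joint cumulants converge to those of that Gaussian family. Apply the method of moments. ∎

For the *generalized Wigner ensemble*, fix $T\ge1$. Let $\phi=\phi_n$ be a permutation of $[n]$ with $\phi^T=\mathrm{id}$, such that $\phi^t$ has $o(n)$ fixed points for $0<t<T$. The entries are real, satisfy
$$a(p,q)=a(q,p)=a(\phi p,\phi q),$$
and are otherwise independent. They obey the moment assumptions of Section 1. The diagonal entries have common variance $\sigma^2$, and the off-diagonal entries have common fourth moment $\nu$.

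**Corollary 2** ([SS, Theorem 1]). *For this ensemble, the variables $Z_m-\mathbb EZ_m$ converge to independent centered Gaussians with variances*
$$T\sigma^2\quad(m=1),\qquad 2T(\nu-s^4)\quad(m=2),\qquad 2mTs^{2m}\quad(m\ge3).$$

*Proof.* The class of $(p,q)$ consists of the pairs $(\phi^tp,\phi^tq)$ and their reverses, so $A\le2T$. Call $p$ *regular* if its orbit has $T$ elements. All but $o(n)$ points are regular.

If $(p,q)\sim(q,p')$ with $p\ne p'$, then either $q$ lies in the orbit of $p$ or $q$ is not regular. Hence $N=o(n^2)$, and both bounds in the Theorem are $o(1)$. By the method of moments, it remains to find the limit of $V_n(m)$.

Call a walk $w=(p_i)$ *generic* if its labels are regular and lie in distinct orbits. All but $o(n^m)$ walks are generic. Each $w$ has boundedly many partners $w'$ in the sum defining $V_n(m)$, so only generic $w$ matter.

For $m=1$, a generic walk has $T$ partners, each contributing $\sigma^2$. For $m=2$, it has $2T$ partners, each contributing $\nu-s^4$.

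For $m\ge3$, rotating or reversing $w'$ shows that all $2m$ elements of $D_{2m}$ contribute equally. Take $g=\mathrm{id}$, and let $w'=(q_i)$ be a partner of $w$. The orbit of $q_i$ is that of $p_{i-1}$ or $p_i$, and also that of $p_i$ or $p_{i+1}$. Thus $q_i=\phi^{t_i}p_i$ for a unique $t_i\in\mathbb Z_T$. The relation $w_i\sim w_i'$ forces $t_i=t_{i+1}$. So the partners are exactly the $T$ walks $\phi^tw$, and each contributes $s^{2m}$. ∎

**Remark on the independence hypothesis.** In [SS] this hypothesis is worded as independence of entries chosen from distinct classes. It is used there as independence of the whole families, as stated in Section 1, and this reading is necessary. For even $n$, take independent uniform signs on and above the diagonal, except that $a(2i,2i)=\zeta\,a(2i-1,2i-1)$ for one further independent sign $\zeta$. For each $i$, put these two positions in one class. Entries chosen from distinct classes are then independent, $A=2$ and $N=0$. Yet the fourth cumulant of $\operatorname{Tr}X$ tends to $3$.
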